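\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\C\mathrm P}

\title[Embedding almost complex manifolds by row operations]
{An elementary proof of the embedding theorem for almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Di Scala, Kasuya and Zuddas that every almost complex manifold of real dimension $2m$, compact or not, embeds pseudo-holomorphically in $\R^{4m+2}$ equipped with some positive almost complex structure. The ambient structure is obtained from a generic constant coframe by $2m+1$ row operations. No homotopy theory is used.
\end{abstract}

\maketitle

\section{Introduction}

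In this note we extend an almost complex structure from a submanifold to the surrounding Euclidean space by a direct construction. This gives a new proof of the following result.

\begin{theorem}[Di Scala, Kasuya and Zuddas {\cite[Theorem 1]{DKZ16}}]\label{main}
Let $(M,J)$ be an almost complex manifold of real dimension $2m$. Then there are a positive almost complex structure $\tilde J$ on $\R^{4m+2}$ and a pseudo-holomorphic embedding $(M,J)\to(\R^{4m+2},\tilde J)$.
\end{theorem}

Embeddings of this kind were obtained for almost complex tori and compact Riemann surfaces by Di Scala and Vezzoni \cite{DSV10}. For compact $M$, an embedding in $\R^{6m}$ was stated in \cite{DZ11}, with an argument that was corrected and sharpened in \cite{DKZ16}. The latter paper also has criteria for the targets $\R^{4m}$ and $\R^6$, which we do not reprove.

The only earlier proof of Theorem~\ref{main} that we know is the original one. It applies obstruction theory to bundles of real and complex Stiefel manifolds, in order to deform the tangent map of an embedding into a complex linear monomorphism. It then carries a complex structure along the resulting family of normal bundles. Finally, it extends a null-homotopic map from $M$ to the space of linear complex structures. This last step is also the basis of the work of Torres on codimension two \cite{To17}.

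Our proof has none of these steps. An almost complex structure on $\R^{2n}$ can be specified by a coframe, and a coframe stays a coframe when we add to one member an \emph{arbitrary} linear combination of the others. The coefficients of such a row operation can therefore be extended from $M$ to $\R^{2n}$ with no constraint at all. One dimension count shows that, for $n=2m+1$, these operations turn a generic constant coframe into one that induces $J$ on $M$.

The ingredients have precedents. Di Scala and Vezzoni already defined their structures by global coframes with prescribed restrictions to a torus. Combining general position with elementary matrices, which lift along any surjection of rings, is the method of Bass's stable range theorems \cite{Ba64}. Replacing the members of a generic system of forms one at a time recalls the removal of singularities of Gromov and Eliashberg \cite{GE71}. No result of these papers is used.

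Section~\ref{prelim} lists the three textbook facts that we need. Theorem~\ref{main} is proved in Section~\ref{proof}, and Section~\ref{remarks} contains some complements.

\section{Preliminaries}\label{prelim}

Manifolds are smooth, Hausdorff and second countable. Maps and forms are smooth. An almost complex structure on $\R^{2n}$ is \emph{positive} if it induces the standard orientation. A map $f\colon (M,J)\to(N,J')$ is \emph{pseudo-holomorphic} if $Tf\circ J=J'\circ Tf$. If $\theta$ is a $1$-form on $\R^{2n}$ and $M$ is a submanifold, then $\theta|_M$ denotes the restriction of $\theta$ to $TM$.

We use the following facts.

\begin{enumerate}
\item[(A)] Every $d$-manifold has a proper embedding in $\R^{2d+1}$ (Whitney's weak embedding theorem \cite{Wh36}; see \cite[Theorem 6.15]{Le13}).
\item[(B)] If $X$ is a manifold with $\dim X<N$, then the image of a smooth map $X\to\R^N$ has measure zero (the easy case of Sard's theorem \cite[Corollary 6.11]{Le13}).
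\item[(C)] A smooth function on a properly embedded submanifold of $\R^N$ extends to a smooth function on $\R^N$ (by a partition of unity \cite[Lemma 5.34]{Le13}).
\end{enumerate}

\section{The proof of Theorem \ref{main}}\label{proof}

Put $n=2m+1$. By (A), we may assume that $M$ is a properly embedded submanifold of $\R^{2n}$. Given linear coordinates $(x_1,y_1,\dots,x_n,y_n)$ on $\R^{2n}$, define $1$-forms on $M$ by
$$\beta_j(v)=-dx_j(Jv),\qquad v\in TM,\quad j=1,\dots,n.$$
We are going to exchange each $dy_j$ for an extension of $\beta_j$. First we choose the coordinates.

\begin{proposition}\label{generic}
There are positively oriented linear coordinates on $\R^{2n}$ such that, for each $k=1,\dots,n$, the $2n-1$ forms
\begin{equation}\label{list}
dx_1,\ \beta_1,\ \dots,\ dx_{k-1},\ \beta_{k-1},\quad dx_k,\quad dx_{k+1},\ dy_{k+1},\ \dots,\ dx_n,\ dy_n
\end{equation}
span the cotangent space of $M$ at every point.
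\end{proposition}

\begin{proof}
Let $\mathcal L\cong\R^{4n^2}$ be the space of all tuples $L=(x_1,y_1,\dots,x_n,y_n)$ of linear functions on $\R^{2n}$. Regard tangent vectors to $M$ as vectors of $\R^{2n}$. The forms \eqref{list} fail to span at some point exactly when they all vanish on some nonzero $v\in TM$, that is, when
$$x_j(v)=x_j(Jv)=0\ \ (j<k),\qquad x_k(v)=0,\qquad x_j(v)=y_j(v)=0\ \ (j>k).$$
For fixed $v\neq0$, these are $2n-1$ linear equations on $L$. They are independent, because $v$ and $Jv$ are linearly independent. Hence the solutions $(v,L)$ form a smooth vector bundle $E_k$ of rank $4n^2-(2n-1)$ over the $4m$-dimensional manifold of nonzero tangent vectors to $M$. Thus
$$\dim E_k=4m+4n^2-(2n-1)=4n^2-1<\dim\mathcal L.$$
By (B), the projections of $E_1,\dots,E_n$ to $\mathcal L$ have measure zero. So they do not cover the nonempty open set of positively oriented coordinate systems.
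\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take coordinates as in Proposition~\ref{generic}. Starting from the coframe $dx_1,dy_1,\dots,dx_n,dy_n$, we replace each $dy_k$ in turn by a $1$-form $\eta_k$ on $\R^{2n}$ with $\eta_k|_M=\beta_k$, without changing the wedge product of the coframe.

Suppose that $dy_1,\dots,dy_{k-1}$ have been replaced. Let $\theta_1,\dots,\theta_{2n-1}$ be the members of the current coframe other than $dy_k$. Their restrictions to $M$ are the forms \eqref{list}, so $g=\sum_j(\theta_j|_M)^2$ is a Riemannian metric on $M$. If $V$ is the vector field on $M$ that is $g$-dual to $\beta_k-dy_k|_M$, then
$$\beta_k-dy_k|_M=g(V,\cdot\,)=\sum_j\theta_j(V)\,\theta_j|_M.$$
By (C), each function $\theta_j(V)$ extends to a smooth function $a_j$ on $\R^{2n}$. Put
$$\eta_k=dy_k+\sum_j a_j\theta_j.$$
Then $\eta_k|_M=\beta_k$. The wedge product is unchanged, since we have added to $dy_k$ a linear combination of the other factors.

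After $n$ steps we have
$$dx_1\wedge\eta_1\wedge\dots\wedge dx_n\wedge\eta_n=dx_1\wedge dy_1\wedge\dots\wedge dx_n\wedge dy_n.$$
Therefore $\Theta=(dx_1+i\eta_1,\dots,dx_n+i\eta_n)$ is an orientation-preserving real linear isomorphism $T_q\R^{2n}\to\C^n$ at every $q\in\R^{2n}$. It follows that
$$\tilde J=\Theta^{-1}\circ i\circ\Theta$$
is a positive almost complex structure on $\R^{2n}$. For $v\in TM$, the $k$-th component of $\Theta$ is $\Theta_k(v)=dx_k(v)-i\,dx_k(Jv)$, and so
$$\Theta_k(Jv)=dx_k(Jv)+i\,dx_k(v)=i\,\Theta_k(v).$$
Hence $\tilde Jv=Jv$, and the inclusion of $M$ in $\R^{2n}=\R^{4m+2}$ is pseudo-holomorphic.
\end{proof}

\section{Final remarks}\label{remarks}

\begin{enumerate}
\item The embedding was never moved, and the value of $n$ mattered only in the inequality $\dim E_k<4n^2$, which holds whenever $n>2m$. So every proper embedding of $M$ in $\R^{2n}$, with $n>2m$, is pseudo-holomorphic for some positive $\tilde J$; compare \cite[Section 6]{DKZ16}.

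\item If the submanifold $M\subset\R^{2n}$ and the structure $J$ are real analytic, the same proof gives a real analytic $\tilde J$. Indeed, the only step not given by a formula, once the coordinates are fixed, is the use of (C). It can be replaced by Cartan's theorem that a real analytic function on a properly embedded real analytic submanifold of $\R^N$ has a real analytic extension to $\R^N$ \cite{Ca57}.

\item For $m\geq1$, the dimension $4m+2$ in Theorem~\ref{main} cannot be lowered to $4m$. This is due to \cite{DKZ16}, and we recall the argument in one example. Suppose that $\CP^m$ is pseudo-holomorphically embedded in $(\R^{4m},\tilde J)$, with complex normal bundle $\nu$. The complex bundle $(T\R^{4m},\tilde J)$ is trivial, so $c(\nu)=(1+h)^{-m-1}$, where $h$ is the hyperplane class. Thus
$$e(\nu)=c_m(\nu)=(-1)^m\binom{2m}{m}h^m\neq0.$$
But the normal Euler class of a compact oriented submanifold of Euclidean space is zero \cite[Corollary 11.4]{MS74}.
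\end{enumerate}

\end{document}
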